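\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bv}{\mathbf{v}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{One-Channel Time Reversal in a Chaotic Cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study time reversal with a single point transducer in a two-dimensional cavity whose ray dynamics is ergodic and has a positive Lyapunov exponent. The cavity is fixed and deterministic. We prove that, for most positions of the source and of the transducer, the time-reversed wave refocuses at high frequency on a diffraction-limited spot with an explicit Bessel profile. The duration of the recording may tend to infinity at any rate, so that the Ehrenfest and Heisenberg times can be exceeded. This justifies the focal spot observed by Draeger and Fink in 1997. The same analysis shows that the mixed moment $\int\phi_j^2\phi_k^2$ takes the value predicted by independent random waves for almost all pairs of modes of the cavity.
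\end{abstract}

%%%%%%%%%%%%%%%
\section{Introduction}

A time-reversal mirror records a wave, reverses it in time, and sends it back towards its source. In free space a sharp focus requires an array with a large aperture. Draeger and Fink \cite{DF97} discovered that in a closed chaotic cavity one point transducer is enough: a long recording replaces the aperture, and the focal spot has the size of the wavelength. By reciprocity, the refocused field is the cross correlation of the signals that one point source produces at two nearby points. The same question therefore arises in the study of diffuse fields \cite{LW}.

In random media, refocusing and its statistical stability are obtained from moments with respect to the law of the medium \cite{BPZ,BR,GP}. A fixed cavity offers no such average. The physical explanations rely on statistical assumptions on the modes \cite{DF99}, or on the diagonal approximation in a sum over rays \cite{CJP}. The closest mathematical work is that of Bardos and Fink \cite{BF,Bardos}. They derive refocusing in an ergodic cavity from the quantum ergodicity theorem \cite{Sh,Ze,CdV,ZZ}, for a mirror of fixed size. Such a mirror contains many wavelengths. To our knowledge, the case of a point transducer has remained open.

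The difficulty is visible in terms of the normalized modes $\phi_j$. Let the transducer be at $x$ and the source at $y$. If the spectrum is simple and the recording is very long, the height of the refocused pulse is a weighted average over $j$ of $\phi_j(x)^2\phi_j(y)^2$. Quantum ergodicity gives the weak limit of this average, that is, its limit after integration in $x$ over a mirror. For a point transducer one has to show that the average does not fluctuate on small scales. Ray expansions do not answer this question directly. At wavelength $h$ they give equidistribution up to the Ehrenfest time, of order $|\log h|$ \cite{Sc}, whereas the modes are resolved only at the Heisenberg time, of order $1/h$.

In this paper we prove refocusing with one point transducer, for most positions $(x,y)$ and without any upper bound on the recording time (Theorem \ref{thm:main}). The result applies to the stadium, to dispersing billiards, and to all closed surfaces of negative curvature. It requires no assumption on the spectrum.

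We also prove that the intensities $\phi_j^2$ and $\phi_k^2$ are asymptotically uncorrelated for almost all pairs $(j,k)$ (Theorem \ref{thm:modes}). This is predicted by Berry's random wave model \cite{Berry}. For Hecke--Maass forms on the modular surface, independence of distinct modes was conjectured by Hua, Huang and Li \cite{HHL}, who obtain the unweighted mixed moment under the generalized Riemann and Ramanujan hypotheses. Unconditional results are known on average for holomorphic Hecke forms \cite{Huang}, and for quantized cat maps \cite{KR}. All these works use Hecke symmetries. We know of no earlier result of this kind for a non-arithmetic chaotic surface or billiard.

The proof uses rays only for times $o(|\log h|)$. There we combine Gaussian beams \cite{Ralston} with a distortion estimate of the type used in Pesin theory \cite{KS}. To reach later times, we observe that the variance of the recorded energy with respect to $(x,y)$ is, up to a small error, a positive definite function of the delay. Its averages over late delays are therefore bounded by its averages near zero. The direct arrival contributes a term of order $|\log h|$ to this variance, and in dimension two the available times are just long enough to absorb it.

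Section \ref{sec:form} describes the experiment and states the results. Section \ref{sec:rays} deals with the rays that join two points, and Section \ref{sec:early} with the energy recorded before the Ehrenfest time. In Section \ref{sec:stab} we pass to arbitrary delays. The two theorems are deduced in Section \ref{sec:resol}, and we end with some comments on their scope.

%%%%%%%%%%%%%%%
\section{Mathematical Formulation of the Time-Reversal Problem}
\label{sec:form}

\subsection{The cavity}

The cavity $\Omega$ is a connected open subset of a closed smooth Riemannian surface. Its boundary is either empty, or Lipschitz and made of finitely many smooth compact arcs which meet only at their endpoints, called vertices. Bounded plane domains of this type are included. We denote the area by $|\Omega|$.

Let $\Delta$ be the Dirichlet or the Neumann Laplacian, $P=\sqrt{-\Delta}$ and $U(t)=e^{-itP}$. Let $(\phi_j)$ be any real orthonormal basis with $P\phi_j=\lambda_j\phi_j$. The heat kernel bound \cite{Davies} and the local Weyl law \cite{Ho} give, for $x\in\Omega$ and $h\le1$,
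\begin{equation}
h^2\sum_{h\lambda_j\le1}\phi_j(x)^2\le C,\qquad
\lim_{h\to0}h^2\sum_{h\lambda_j\le1}\phi_j(x)^2=\frac1{4\pi}.
\label{eq:local}
\end{equation}
Hence, for piecewise continuous and rapidly decaying $g$,
\begin{equation}
h^2\sum_j g(h\lambda_j)\longrightarrow\frac{|\Omega|}{2\pi}\int_0^\infty g(\omega)\,\omega\,d\omega .
\label{eq:weyl}
\end{equation}

\subsection{The chaotic ray dynamics}

Rays are unit speed geodesics with specular reflections. They define a flow $\Phi^t$, almost everywhere on the unit tangent bundle $S\Omega$. We write $z=(x,\theta)$ for a point of $S\Omega$ and $\pi z=x$ for its position. The flow preserves the probability measure $\mu$ proportional to $dx\,d\theta$.

The transverse displacement $Y$ of a neighboring ray solves the Jacobi equation $Y''+\kappa Y=0$, where $\kappa$ is the Gauss curvature. At a reflection with angle of incidence $\alpha$, the function $Y$ is continuous and $Y'$ jumps by $-2\kappa_\partial Y/\cos\alpha$, where $\kappa_\partial$ is the curvature of the wall. Let $M_z(t,s)\in SL_2(\R)$ map $(Y,Y')(s)$ to $(Y,Y')(t)$ along the ray issued from $z$. In orthonormal frames for the natural (Sasaki) metric of $S\Omega$, we have $d\Phi^t=1\oplus M_z(t,0)$. Throughout the paper the cavity is \emph{chaotic} in the following sense:
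\begin{equation}
\Phi^t\text{ is ergodic},\qquad \chi:=\lim_{t\to\infty}\frac1t\log\|M_z(t,0)\|>0\quad\text{for almost every }z .
\label{eq:chaos}
\end{equation}
We refer to \cite{CM} for billiards with this property.

\subsection{Modeling the experiment}

A source at $y$ emits a short pulse: $(\partial_t^2-\Delta)p=h^{-1}g(t/h)\delta_y$, and $p=0$ before the emission. Here $g\in C_c^\infty(\R)$ is real and has zero mean. After the emission, the signal at $x$ is
\begin{equation}
p_h(t,x,y)=h\,\Re\sum_j f(h\lambda_j)e^{-it\lambda_j}\phi_j(x)\phi_j(y),
\label{eq:p}
\end{equation}
with $f(\omega)=i\omega^{-1}\int g(t)e^{i\omega t}dt$. From now on $p_h$ is defined by \eqref{eq:p} for all $t$, and $f$ is any Schwartz function.

The transducer at $x$ keeps the part of the signal in a window $[s,s+L]$, with delay $s$ and duration $L$. It then emits the reversed and filtered waveform
$L^{-1}\int_s^{s+L}p_h(t',x,y)\,h^{-1}g((t+t')/h)\,dt'$.
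For $s\gg h$, the resulting field at time $h\tau$ and at the point $\exp_y(hY)$ is
\begin{equation}
\mathcal C_{s,L}(x,y;Y,\tau)=\frac1L\int_s^{s+L}p_h(t,x,y)\,p_h\big(t+h\tau,x,\exp_y(hY)\big)\,dt .
\end{equation}
We take this as a definition for all $s$. In a plane cavity $\exp_y(hY)=y+hY$. We compare $\mathcal C_{s,L}$ with the focal spot
\begin{equation}
F(Y,\tau)=\frac1{4\pi|\Omega|}\int_0^\infty|f(\omega)|^2\,\mathsf J_0(\omega|Y|)\cos(\omega\tau)\,\omega\,d\omega ,
\label{eq:F}
\end{equation}
where $\mathsf J_0$ is the Bessel function. Fix $R>0$, let $\Omega_h=\{y\in\Omega:\dist(y,\partial\Omega)>(R+1)h\}$, and define the refocusing error
$$
\cE_h(s,L)=\int_\Omega\int_{\Omega_h}\ \sup_{|Y|,|\tau|\le R}\big|\mathcal C_{s,L}(x,y;Y,\tau)-F(Y,\tau)\big|\,dy\,dx .
$$

\subsection{The main results}

We write $\avg$ for the mean value over an interval. The mean over a single point is the value at that point.

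\begin{theorem}
\label{thm:main}
Assume \eqref{eq:chaos}, and let $L_h\to\infty$ as $h\to0$.
\begin{enumerate}
\item[(a)] We have $\cE_h(0,L_h)\to0$.
\item[(b)] If $L_h/|\log h|^{1/2}\to\infty$, then $\sup_{s\in\R}\cE_h(s,L_h)\to0$.
\item[(c)] If $S_h$ are intervals such that $L_h|S_h|/|\log h|\to\infty$, then $\avg_{s\in S_h}\cE_h(s,L_h)\to0$.
\end{enumerate}
\end{theorem}

The absolute value in $\cE_h$ is inside the integral. The theorem therefore describes a single experiment, for all pairs $(x,y)$ outside a set whose measure tends to zero. Neither the shape nor the height of the spot depends on these positions. By (c), a window whose length grows arbitrarily slowly works for most delays in any interval of length $|\log h|$, however late it is.

\begin{theorem}
\label{thm:modes}
Assume \eqref{eq:chaos}, and let $N=\#\{j:\lambda_j\le\lambda\}$. As $\lambda\to\infty$,
\begin{gather}
\iint_{\Omega^2}\Big|\frac1N\sum_{\lambda_j\le\lambda}\phi_j(x)^2\phi_j(y)^2-\frac1{|\Omega|^2}\Big|\,dx\,dy\longrightarrow0,
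\label{eq:modes1}\\
\sup_{\|g\|_{L^\infty}\le1}\ \frac1{N^2}\sum_{\lambda_j,\lambda_k\le\lambda}\Big|\int_\Omega g\,\phi_j^2\phi_k^2\,dx-\frac1{|\Omega|^2}\int_\Omega g\,dx\Big|\longrightarrow0 .
\label{eq:modes2}
\end{gather}
\end{theorem}

\begin{remark}
Exceptional positions cannot be avoided. If $x$ lies on an axis of symmetry of the stadium, then $p_h(t,x,\cdot)$ is even. A source at distance $h$ from this axis then produces a second focus of the same height at its mirror image, which is incompatible with \eqref{eq:F}.
\end{remark}

\subsection{Point sources with directivity}

We call a quantity \emph{tame} if it is $O(h^{-\eta})$ for every $\eta>0$, uniformly in the other parameters. We write $h^{a-}$ for $h^{a-c\eta}$, where $\eta>0$ is fixed and as small as we wish, and $c$ is an absolute constant which may increase from line to line. An error is \emph{negligible} if it is $O(h^\nu)$, with $\nu$ arbitrarily large when the expansions are carried far enough.

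A \emph{symbol} is a function $b(x,\xi)$ on $T\Omega$, possibly depending on $h$, which is uniformly bounded, has tame derivatives of each order, and is supported in a fixed compact subset of $\{x\in\Omega,\ \xi\ne0\}$. The point source at $x$ with directivity $b$ is
\begin{equation}
e_x^b(\exp_xX)=\frac{\zeta_0(|X|)}{(2\pi)^2h}\int_{T_x\Omega}e^{i\xi\cdot X/h}\,b(x,\xi)\,d\xi ,
\end{equation}
where the cutoff $\zeta_0$ equals one near $0$ and has small support. This function is negligible outside $|X|\le h^{1-}$. We set
\begin{equation}
u_{b,b'}(t,x,y)=h^{-1}\langle U(t)e_x^b,e_y^{b'}\rangle .
\end{equation}
If the energy at each frequency is equidistributed, the mean of $|u_{b,b'}|^2$ should be
\begin{equation}
k_{b,b'}(x,y)=\frac1{2\pi|\Omega|}\int_0^\infty m_b(x,\omega)m_{b'}(y,\omega)\,\omega\,d\omega,\qquad
m_b(x,\omega)=\frac1{2\pi}\int|b(x,\omega\theta)|^2d\theta .
\end{equation}

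We shall use the semiclassical calculus \cite[Chapters 4 and 14]{Zw}. Our symbols belong to the classes $S_\delta$ for all $\delta>0$. The map $\psi\mapsto h^{-1}\langle\psi,e^b_\cdot\rangle$ is a pseudodifferential operator with principal symbol $\bar b$. By finite speed of propagation, if $g\in C_c^\infty(0,\infty)$, then $g(hP)$ is a pseudodifferential operator away from the boundary, with principal symbol $g(|\xi|)$. Consequently,
\begin{gather}
\langle g(hP)e_x^b,e_x^b\rangle=\frac1{2\pi}\int_0^\infty g(\omega)m_b(x,\omega)\,\omega\,d\omega+o(1),
\label{eq:norm}\\
h^{-2}\int_\Omega|\langle\psi,e_x^b\rangle|^2dx\le\big(C\|b\|_\infty^2+o(1)\big)\|\psi\|^2 .
\label{eq:bessel}
\end{gather}
The first relation is uniform in $x$ and for $g$ in a bounded subset of $C_c^\infty(0,\infty)$. It also holds for $g=1$. Since $U(t)$ is unitary, we get
\begin{equation}
\sup_t\|u_{b,b'}(t)\|_{L^2(\Omega^2)}\le C\min\big(\|b\|_2\|b'\|_\infty,\ \|b\|_\infty\|b'\|_2\big)+o(1).
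\label{eq:cont}
\end{equation}
This estimate is valid at all times. It will allow us to discard a small set of directions at the source and at the receiver.

%%%%%%%%%%%%%%%
\section{Analysis of the Rays}
\label{sec:rays}

\subsection{Distance to the singularities}

Let $\Sigma$ be the set of unit vectors which are based at a vertex or are tangent to the boundary. With all distances truncated at $1$, and with a large constant $C_0$, define
$$
w(z)=\frac{C_0}{\dist(\pi z,\partial\Omega)}\ \sup_{|t|\le1}\frac1{\dist(\Phi^tz,\Sigma)}\ \prod\frac{C_0}{\cos\alpha}.
$$
The product runs over the reflections of the ray during $[-1,1]$. On a closed surface $w=C_0$.

\begin{proposition}
\label{prop:w}
The function $\log w$ is integrable. Moreover, there is a constant $c_0$ with the following property. Let $|t|\le1$, $W\ge w(z)$ and $\dist(\pi\Phi^tz,\partial\Omega)\ge1/W$. Then the rays issued from the ball of radius $W^{-c_0}$ about $z$ undergo the same sequence of reflections up to time $t$. On this ball, $\Phi^t$ and the times, points and angles of reflection have first and second derivatives bounded by $W^{c_0}$.
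\end{proposition}

\begin{proof}
The set $\{\dist(\pi z,\partial\Omega)<\delta\}$ has measure $O(\delta)$. The set $\Sigma$ is a finite union of curves, so its $\delta$-neighborhood has measure $O(\delta^2)$. A ray which comes within $\delta$ of $\Sigma$ stays within $C\delta$ of $\Sigma$ for a time $\delta$. Indeed, this is clear at distance $O(\delta)$ from a vertex. Elsewhere only one arc is within reach, and the modulus of the normal velocity is Lipschitz in time and unchanged by reflections. By invariance of $\mu$, the supremum in $w$ exceeds $1/\delta$ on a set of measure $O(\delta)$. Finally, the flux of $\mu$ through the boundary has a density proportional to $\cos\alpha$. The logarithm of the product thus has integral $C\int\log(C_0/\cos\alpha)\cos\alpha\,d\alpha<\infty$.

Near the wall, the normal velocity of the ray issued from $z$ is at least $c/W$. Hence the ray is very close to the wall only just before or just after a reflection. By the implicit function theorem, the passage through one reflection is smooth on a ball whose radius is a fixed power of $1/W$. Its derivatives of order at most two are bounded by a fixed power of $C_0/\cos\alpha$. The chain rule gives the result.
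\end{proof}

\subsection{Selection of good directions}

Let $\eps=\chi/5$ and $\bv=(0,1)^T$. Consider the following conditions on $z$, in which $M=M_z$ and $k$ is an integer:
\begin{gather}
w(\Phi^kz)^{c_0}\le Ke^{\eps|k|},\qquad \prod_{|i|\le|k|}w(\Phi^iz)\le K^{1+|k|},
\label{eq:G1}\\
K^{-1}e^{\eps|t|}\le\|M(t,0)\|\le K|M(t,0)\bv|,
\label{eq:G2}\\
\|M(s,t)\|\le K\min\Big(e^{\chi(s-t)+\eps|t|},\ e^{-(\chi-\eps)|s|}\|M(0,t)\|\Big)\qquad(t\le s\le0).
\label{eq:G3}
\end{gather}

\begin{proposition}
\label{prop:good}
For almost every $z$, there is $K$ such that \eqref{eq:G1}--\eqref{eq:G3} hold at all times.
\end{proposition}

\begin{proof}
The bounds \eqref{eq:G1} follow from Birkhoff's theorem applied to $\log w$. We have $\sup_{|t|\le1}\log\|M_z(t,0)\|\le C\log w(z)$. By Oseledets' theorem \cite{Os}, almost every ray therefore carries two solutions $Z^\pm(t)=M(t,0)Z^\pm(0)$ with
$$
\det(Z^+,Z^-)=1,\qquad\log|Z^\pm(t)|=\pm\chi t+o(|t|)\quad\text{as }|t|\to\infty .
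$$
Their directions are invariant under the flow. Expanding in this basis and using $\|M^{-1}\|=\|M\|$, we find
$$
\|M(s,t)\|\le|Z^+(s)||Z^-(t)|+|Z^-(s)||Z^+(t)|,\qquad
\|M(0,t)\|\ge|Z^\pm(t)|/|Z^\pm(0)| .
$$
This gives \eqref{eq:G3} and the first inequality of \eqref{eq:G2}. The second one holds unless $\bv$ is parallel to $Z^+(0)$ or to $Z^-(0)$. The zeros of a nonzero Jacobi field are isolated. Hence this exceptional set meets each ray at a discrete set of times, and it has measure zero.
\end{proof}

We fix a compact set $G\subset S\Omega$ on which these conditions hold with the same $K$. Its measure can be taken arbitrarily close to one. Constants may depend on $G$ in Sections \ref{sec:rays}--\ref{sec:stab}. We also fix a time horizon
\begin{equation}
T_h\to\infty,\qquad T_h=o(|\log h|),
\label{eq:horizon}
\end{equation}
and we set $\delta_h=\exp(-\sqrt{T_h|\log h|})$. Then $e^{CT_h}$ and $1/\delta_h$ are tame, and $\delta_he^{CT_h}\to0$, for every $C$.

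Let $G_h$ be the closed $3\delta_h$-neighborhood of $G$. We iterate Proposition \ref{prop:w}, using \eqref{eq:G1}. For $|t|\le T_h+5$, a ray issued from $G_h$ has the same sequence of reflections as a ray issued from $G$. After a change of time which matches the reflection times, the two rays and their matrices $M$ differ by $O(\delta_he^{CT_h})$. The change of time has the same size. Hence, with a larger $K$ and for small $h$, \emph{the conditions \eqref{eq:G1}--\eqref{eq:G3} hold on $G_h$ for times of modulus at most $T_h+3$}. In the same way, if $z$ and $\Phi^tz$ are in $G_h$ and $|t|\le T_h+2$, then $\Phi^t$ has tame $C^2$ norm on a ball about $z$ whose inverse radius is tame.

By mollification we choose $a_h\in C_c^\infty(S\Omega)$ with tame derivatives, such that $0\le a_h\le1$, $a_h=1$ on $G$, and $a_h=0$ outside the $\delta_h$-neighborhood of $G$. Note that $a_h\to\mathbf 1_G$ pointwise. We extend $a_h$ to $\xi\ne0$ as a homogeneous function of degree zero.

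\subsection{Bounded distortion}

The geometrical spreading of a ray is the Jacobi field $J$ with $(J,J')(0)=(0,1)$. For fixed $x$, the Jacobian of the map $(\theta,t)\mapsto\pi\Phi^t(x,\theta)$ is $|J(t)|$.

\begin{proposition}
\label{prop:dist}
There are $T_0,r_0,C>0$ such that the following holds for small $h$. Let $z=(x,\theta_0)$ and $z'=\Phi^tz$ be in $G_h$, with $T_0\le t\le T_h+2$, and let $J=J(t)$. Then $|J|\ge1$, and the map
$$
(v,\tau)\longmapsto\Phi^{t+\tau}(x,\theta_0+v/|J|)
$$
is smooth and $C$-Lipschitz for $|v|,|\tau|\le r_0$. Its projection on $\Omega$ is injective. In normal coordinates at $\pi z'$, the differential of this projection is within $C(|v|+|\tau|)$ of a fixed orthogonal matrix.
\end{proposition}

Thus each good ray belongs to a thin pencil which illuminates a patch of fixed size almost uniformly.

\begin{proof}
Write $M=M_z(t,0)=(M_{ij})$, so that $J=M_{12}$. By \eqref{eq:G2} at $z$ and at $z'$, the vectors $(M_{12},M_{22})$ and $(M_{11},M_{12})$ have norm at least $\|M\|/K$. If $|M_{12}|\le\|M\|/2K$, then
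$$
|M_{12}|\,\|M\|\ge|M_{11}M_{22}|-1\ge\frac{3\|M\|^2}{4K^2}-1 .
$$
Since $\|M\|\ge e^{\eps t}/K$, we obtain in all cases $|J|\ge c\|M\|\ge1$, provided $T_0$ is large.

Let $n=\lceil t\rceil$ and $t_k=\min(k,t)$ for $0\le k\le n$. Let $X_k(v)$ be the point $\Phi^{t-t_k}(x,\theta_0+v/|J|)$, written in normal coordinates of $S\Omega$ centered at $\Phi^{-t_k}z'$. The function $X_n$ is linear, because the fibers of $S\Omega$ are geodesics. By \eqref{eq:G3} at $z'$,
$$
|X_k'(0)|\le C_1e^{-(\chi-\eps)k}.
$$
By Proposition \ref{prop:w} and \eqref{eq:G1}, as long as $|X_k|\le ce^{-\eps k}$ we have
$$
X_{k-1}'=A_kX_k'+O\big(e^{\eps k}|X_k||X_k'|\big),
$$
where $A_k$ is the differential of the corresponding step at $v=0$. Moreover \eqref{eq:G3} gives $\|A_{k+1}\cdots A_{m-1}\|\le Ce^{\chi(m-k)+\eps m}$.

Assume that $|X_m'(v)|\le2C_1e^{-(\chi-\eps)m}$ for all $m>k$ and $|v|\le r_0$. Then $|X_m(v)|\le2C_1|v|e^{-(\chi-\eps)m}$. For small $r_0$ the recursion applies, and
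$$
|X_k'(v)-X_k'(0)|\le C|v|\sum_{m>k}e^{\chi(m-k)+2\eps m-2(\chi-\eps)m}\le C'|v|e^{-\chi k},
$$
because $\chi>4\eps$. If $C'r_0\le C_1$, this closes a descending induction on $k$. In particular $X_0'(v)=X_0'(0)+O(|v|)$, and $X_0'(0)$ is bounded.

The point $\pi z'$ is at distance at least $1/K$ from the boundary, so the additional flow for a small time $\tau$ is uniformly smooth. At $v=\tau=0$, the two partial derivatives of the projection are orthonormal. The result follows after decreasing $r_0$.
\end{proof}

\subsection{A sum rule}

Let $\Gamma(x,y)$ be the set of rays $\gamma$ from $x$ to $y$ with length $\ell_\gamma\in[T_0,T_h+1]$, whose initial vector $z_\gamma=(x,\theta_\gamma)$ and final vector $z_\gamma'$ belong to $G_h$. Let $J_\gamma$ be the spreading at $y$. By Proposition \ref{prop:dist}, the parameters $(\theta_\gamma,\ell_\gamma)$ of distinct rays are separated by a distance whose inverse is tame. In particular $\#\Gamma(x,y)$ is tame.

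A family of Lipschitz weights $\varpi=\varpi_h\ge0$ is \emph{admissible} if
$$
\operatorname{supp}\varpi\subset[T_0+1,T_h],\qquad\int\varpi\le1,\qquad\|\varpi'\|_\infty\le C,\qquad\int|\varpi'|\to0 .
$$

\begin{proposition}
\label{prop:sum}
Let $\beta_i=a_h^2\beta_i^0$ for $i=1,2$, with fixed $\beta_i^0\in C_c(S\Omega)$ such that $0\le\beta_i^0\le1$. Let $\bar\beta_i(x)$ be the mean of $\beta_i(x,\cdot)$. For admissible weights, the function
$$
H(x,y)=\sum_{\gamma\in\Gamma(x,y)}\varpi(\ell_\gamma)\frac{\beta_1(z_\gamma)\beta_2(z_\gamma')}{|J_\gamma|}
$$
is bounded by a constant depending only on $G$, for small $h$, and
$$
H(x,y)-\frac{2\pi}{|\Omega|}\Big(\int\varpi\Big)\bar\beta_1(x)\bar\beta_2(y)\longrightarrow0\qquad\text{in }L^2(\Omega^2).
$$
\end{proposition}

This is the sum rule for open trajectories used in semiclassical physics \cite{Sieber,CJP}. Ergodicity alone gives it after averaging over the endpoints. Here no such average is taken.

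\begin{proof}
For fixed $x$, the function $H(x,\cdot)$ is the density of the image of the measure
\begin{equation}
\varpi(t)\,\beta_1(x,\theta)\,\beta_2(\Phi^t(x,\theta))\,d\theta\,dt
\label{eq:meas}
\end{equation}
under the map $(\theta,t)\mapsto\pi\Phi^t(x,\theta)$.

\emph{Covering by boxes.} Let $r\le r_0$ be small, and cut the time axis into intervals $I$ of length $r$. For each $I$, let $\Theta$ be the closed set of $\theta\in[0,2\pi]$ such that $(x,\theta)$ and $\Phi^t(x,\theta)$ lie in $G_h$ for some $t\in\bar I\cap[T_0,T_h]$. Take the smallest element $\theta_1$ of $\Theta$, and let $J_1$ be the spreading at an associated time. Take next the smallest element $\theta_2\ge\theta_1+r/|J_1|$, and so on. We obtain finitely many disjoint boxes
$$
B=[\theta_m,\theta_m+r/|J_m|)\times I,\qquad\sum_m\frac r{|J_m|}\le2\pi+r,
$$
which carry the part of \eqref{eq:meas} with $t\in I$. On each box the map is injective, with Jacobian at least $|J_m|/2$. Therefore
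$$
H\le\frac Cr\sum_I\sup_I\varpi\le\frac Cr\Big(\frac1r+\int|\varpi'|\Big).
$$
With $r$ fixed, this proves that $H$ is bounded. It remains to prove convergence in $L^1$.

\emph{Absence of small scales.} Partition $\Omega$ into finitely many cells of positive area and of diameter at most $r^2$. Let $E_r$ be the operator of averaging over the cells. By Proposition \ref{prop:dist}, the image of the uniform probability measure on a box is within $O(r)$, in $L^1$, of the uniform density on a coordinate square of side $r$. Hence $1-E_r$ maps this image to a function of $L^1$ norm $O(r)$.

Given $\eta>0$, choose Lipschitz functions $0\le\tilde\beta_i\le1$ within $\eta$ of $\mathbf 1_G\beta_i^0$ in $L^1(\mu)$. On the union of the boxes, replace $\beta_i$ by $\tilde\beta_i$ in \eqref{eq:meas}. After integration in $x$, the invariance of $\mu$ shows that this costs $C\eta+o(1)$. Then replace the density by a constant on each box. Both $(x,\theta)$ and $\Phi^t(x,\theta)$ vary by $O(r)$ on a box, so this costs $C_\eta r+C\int|\varpi'|$. The boxes which extend beyond $\theta=2\pi$ carry a mass $O(r)$. With $E_r$ acting in $y$, we conclude that
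$$
\limsup_{h\to0}\|H-E_rH\|_{L^1(\Omega^2)}\le C\eta+C_\eta r .
$$

\emph{Large scales.} On a cell $D$ we have
$$
E_rH(x,\cdot)=\frac1{|D|}\int\beta_1(x,\theta)\int\varpi(t)\,(\mathbf 1_D\beta_2)(\Phi^t(x,\theta))\,dt\,d\theta .
$$
Recall that $\beta_2\to\mathbf 1_G\beta_2^0$ in $L^1$ and that $\int|\varpi'|\to0$. By the mean ergodic theorem, the inner integral differs from $(\int\varpi)\,|\Omega|^{-1}\int_D\bar\beta_2$ by $o(1)$ in $L^1(\mu)$. Hence $E_rH-2\pi|\Omega|^{-1}(\int\varpi)\,\bar\beta_1\otimes E_r\bar\beta_2\to0$ in $L^1$. We let $h\to0$, then $r\to0$, and then $\eta\to0$.
\end{proof}

%%%%%%%%%%%%%%%
\section{The Recorded Energy before the Ehrenfest Time}
\label{sec:early}

In this section $b=a_hb_0$ and $b'=a_hb_0'$, where $b_0,b_0'$ are symbols independent of $h$. We write $u=u_{b,b'}$, and $b(\omega z)=b(x,\omega\theta)$ for $z=(x,\theta)$.

\subsection{Decomposition into echoes}

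\begin{proposition}
\label{prop:echo}
Uniformly in $x,y$ and $T_0+1\le t\le T_h$,
$$
u(t,x,y)=\sum_{\gamma\in\Gamma(x,y)}\Big[u_\gamma(t)+O(h^{0-})\,\mathbf 1_{\{|t-\ell_\gamma|\le h^{1-}\}}\Big]+O(h),
$$
where, for some constants $c_\gamma$ of modulus one,
$$
u_\gamma(t)=\frac{c_\gamma}{(2\pi)^{3/2}(h|J_\gamma|)^{1/2}}\int_0^\infty b(\omega z_\gamma)\,\overline{b'(\omega z_\gamma')}\,e^{i\omega(\ell_\gamma-t)/h}\,\omega^{1/2}d\omega .
$$
\end{proposition}

This is the formula of geometrical acoustics. The rays may cross caustics, so we use the Gaussian beam construction \cite{Ralston}. We have to check that its constants remain tame.

\begin{proof}
\emph{Step 1: the beam along a ray.} Fix $(x,\theta)\in G_h$. In this proof $s\in[-1,T_h+1]$ denotes arclength on the ray. By \eqref{eq:G1}, the matrices $M$, the number of reflections, the factors $1/\cos\alpha$ and the inverse distance to $\Sigma$ are tame. Let $Q$ be the Jacobi field with $(Q,Q')(0)=(1,i)$. Conservation of Wronskians gives
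\begin{equation}
\Im(\bar QQ')=1,\qquad QJ'-Q'J=1 .
\label{eq:wronski}
\end{equation}
In particular $Q$, $Q'$ and $1/Q$ are tame.

On each segment of the ray we use Fermi coordinates $(s,n)$. The normal vector is reflected together with the ray. We look for a formal solution $e^{ik\psi}\sum_{l\ge0}k^{-l}A_l$ of $(\Delta+k^2)\cV=0$, with
$$
\psi=s+\frac{Q'}{2Q}n^2+\sum_{j\ge3}\psi_j(s)n^j,\qquad A_l=\sum_{j\ge0}A_{l,j}(s)n^j .
$$
At $s=0$ we set $A_{0,0}=1$, and the other unknown coefficients are set to zero. The equations $\nabla\psi\cdot\nabla\psi=1$ and $2\nabla\psi\cdot\nabla A_l+(\Delta\psi)A_l=i\Delta A_{l-1}$ read, order by order in $n$,
$$
\psi_j'+j\frac{Q'}Q\psi_j=\cdots,\qquad A_{l,j}'+\Big(j+\frac12\Big)\frac{Q'}QA_{l,j}=\cdots .
$$
The dots are polynomials, with bounded smooth coefficients, in $Q'/Q$ and in finitely many earlier unknowns and their derivatives. The unknowns earlier than $\psi_j$ are the $\psi_i$ with $i<j$. Those earlier than $A_{l,j}$ are all the $\psi_i$ and $A_{l-1,i}$, and the $A_{l,i}$ with $i<j$.

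At a reflection, parameterize the wall by arclength $q$. In both the incoming and the outgoing coordinates, $s-s_0=q\sin\alpha+O(q^2)$ and $n=q\cos\alpha+O(q^2)$. We require that the two phases agree on the wall as power series in $q$, and that the sum of the two waves satisfies the boundary condition. For the phases, the order $q^2$ is the jump condition for $Q'$. The other equations are
$$
\cos^j\!\alpha\,(\psi_j^{\rm out}-\psi_j^{\rm in})=\cdots,\qquad\cos^j\!\alpha\,(A_{l,j}^{\rm out}\pm A_{l,j}^{\rm in})=\cdots .
$$
The sign is $+$ in the Dirichlet case. It is $-$ in the Neumann case, where the second left-hand side carries one more factor $\cos\alpha$.

It follows that $A_{0,0}=\pm Q^{-1/2}$, with a continuous branch of the root and a sign which changes at Dirichlet reflections. It also follows that the derivatives and the jumps of $Q^j\psi_j$ and of $Q^jA_{l,j}/A_{0,0}$ are polynomials in earlier quantities and in $Q^{\pm1/2}$, $Q'$, $1/\cos\alpha$. We integrate over a tame length and add a tame number of jumps. By induction, every coefficient is tame, together with its derivatives.

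We truncate the series at a high order and cut off at $|n|\sim h^{1/3}$. In this tube, \eqref{eq:wronski} gives $\Im\psi\ge n^2/4|Q|^2$. Each segment is prolonged by a length $h^{1/4}$ beyond the wall. Since the inverse distance to $\Sigma$ is tame, the tubes meet the wall only near the reflection points, and they end outside $\bar\Omega$ there. Let $\cV_\theta(\cdot\,;k)$ be the sum of all the pieces, cut off near $s=-1$ and $s=T_h+1$. For $k$ of order $1/h$ it is concentrated in $|n|\le h^{1/2-}$. Away from these two ends it satisfies the Helmholtz equation and the boundary condition with negligible errors, in any fixed $C^m$ norm.

\emph{Step 2: pulsed beams.} For a symbol $\tilde b$ supported in $\operatorname{supp}b$, set
$$
B_\theta(t)=\int_0^\infty\tilde b(x,\omega\theta)\,e^{-i\omega t/h}\,\cV_\theta(\cdot\,;\omega/h)\,\omega\,d\omega .
$$
Integration by parts in $\omega$ shows that each piece of $B_\theta(t)$ is negligible unless
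\begin{equation}
|\psi-t|\le h^{1-}.
\label{eq:front}
\end{equation}
This condition implies $|n|\le h^{1/2-}$ and $|s-t|\le h^{1-}$. Hence the ends play no role for $-\frac12\le t\le T_h+\frac12$. We correct the boundary condition by a negligible term and apply Duhamel's formula. On this time interval, $B_\theta$ is then negligibly close in $L^2$ to an exact solution of the wave equation.

The time spectrum of $B_\theta$ lies in $h^{-1}$ times a fixed compact subset of $(0,\infty)$. Convolve in time with a Schwartz filter at scale $h$, which equals one on this spectrum and removes the nonpositive frequencies. This leaves $B_\theta$ unchanged, and it turns the exact solution into an orbit of $U(t)$. Therefore $B_\theta(t)-U(t)B_\theta(0)$ is negligible for $0\le t\le T_h$.

\emph{Step 3: the initial condition.} We claim that $\tilde b=b+O(h^{1-})$ can be chosen so that, up to a negligible error,
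\begin{equation}
U(t)e_x^b=\frac1{(2\pi)^2h}\int B_\theta(t)\,d\theta .
\label{eq:super}
\end{equation}
By Step 2 it suffices to consider $t=0$. Only the part of the beam near $s=0$ contributes, and there the cutoff in $n$ may be ignored. In normal coordinates $X$ at $x$, the phase and the amplitudes are uniformly smooth in $(\theta,X)$, with $\psi=\theta\cdot X+O(|X|^2)$ and $A_0=1+O(|X|)$. Put $\xi=\omega\theta$. Then $\nabla_\xi(\omega\psi)=X+O(|X|^2)$, so integration by parts in $\xi$ localizes the right-hand side of \eqref{eq:super} in $|X|\le h^{1-}$.

In this region we expand $e^{i\omega(\psi-\theta\cdot X)/h}\sum_l(h/\omega)^lA_l$ by Taylor's formula. Apart from the leading term $1$, each term has the form $h^jX^\sigma c(\xi)$ with $j+|\sigma|\ge1$. We convert $X^\sigma$ into $(ih\partial_\xi)^\sigma$. The right-hand side becomes $e_x^{\tilde b+h\mathcal D\tilde b}$, up to a negligible error, where $\mathcal D$ is a differential operator in $\xi$ with uniformly smooth coefficients. A finite sum $\tilde b=\sum_m(-h\mathcal D)^mb$ proves the claim.

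\emph{Step 4: reception.} We may assume that $y$ is at a fixed distance from the boundary, since otherwise $e_y^{b'}=0$. The pairing $\langle B_\theta(t),e_y^{b'}\rangle$ is negligible unless \eqref{eq:front} holds at $y$. In that case only one piece of the beam contributes, and we denote its phase by $\psi_\theta$. We have $\nabla\psi_\theta(y)=\vartheta+O(h^{1/2-})$, where $\vartheta$ is a real unit vector and $(y,\vartheta)$ is within $h^{1/2-}$ of $\Phi^t(x,\theta)$. On the ball of radius $h^{1-}$ about $y$, the beam is therefore a plane wave, up to a relative error $O(h^{1/2-})$. Fourier inversion gives
\begin{equation}
\langle\cV_\theta(\cdot\,;\omega/h),e_y^{b'}\rangle=h\,e^{i\omega\psi_\theta(y)/h}\Big(\pm Q^{-1/2}\,\overline{b'(y,\omega\vartheta)}+O(h^{1/2-})\Big).
\label{eq:recep}
\end{equation}
Expanding the relative error in powers of $X$, with a gain $h^{1/2-}$ at each order, produces only derivatives of $b'$ at $(y,\omega\vartheta)$. They all vanish if $\dist(\Phi^t(x,\theta),G)>2\delta_h$, and the pairing is then negligible.

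For any remaining $\theta$, Proposition \ref{prop:dist} provides a ray $\gamma\in\Gamma(x,y)$ with $|\theta-\theta_\gamma|+|t-\ell_\gamma|\le h^{1/2-}$. For given $t$, these conditions define disjoint intervals of $\theta$, one for each such $\gamma$.

\emph{Step 5: integration over directions.} Near $y$, let $\ell(\cdot)$ be the length of the ray from $x$ which is close to $\gamma$. Its gradient is the final direction of that ray, so its derivatives up to order three are tame. In the Fermi coordinates of the ray $\theta$, we have $\ell=s+\frac{J'}{2J}n^2+O(h^{0-}|n|^3)$. At the point $y$, $n^2=J_\gamma^2(\theta-\theta_\gamma)^2+O(h^{3/2-})$. By \eqref{eq:wronski}, $Q'/Q-J'/J=-1/(QJ)$. Hence, with $Q_\gamma$ the value of $Q$ at the end of $\gamma$,
\begin{equation}
\psi_\theta(y)=\ell_\gamma-\frac{J_\gamma}{2Q_\gamma}(\theta-\theta_\gamma)^2+O(h^{3/2-}).
\label{eq:phase}
\end{equation}
Since $\Im Q=J$, we have $\Im(-J_\gamma/Q_\gamma)=J_\gamma^2/|Q_\gamma|^2$, and the inverse of this number is tame.

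We insert \eqref{eq:recep} and \eqref{eq:phase} in \eqref{eq:super}, and we freeze the amplitudes at their values on $\gamma$. The resulting error in $u$ is $h^{-1}h^{1/2-}h^{1/2-}=h^{0-}$. The Gaussian integral in $\theta$ equals $(2\pi hQ_\gamma/(i\omega J_\gamma))^{1/2}$, up to a negligible error, and we obtain $u_\gamma(t)$. Finally, by \eqref{eq:front} and \eqref{eq:phase}, the exact contribution of $\gamma$ is negligible for $|t-\ell_\gamma|>h^{1-}$. So is $u_\gamma(t)$.
\end{proof}

\subsection{The energy of the echoes}

\begin{proposition}
\label{prop:long}
For admissible weights,
$$
\Big\|\int\varpi(t)|u(t)|^2dt-\Big(\int\varpi\Big)k_{b,b'}\Big\|_{L^2(\Omega^2)}\longrightarrow0 .
$$
\end{proposition}

This is where the bandwidth is used. The echoes are so short that, for most positions, they do not overlap.

\begin{proof}
Each $u_\gamma$ is bounded in $L^2(dt)$ and is negligible for $|t-\ell_\gamma|>h^{1-}$. The errors in Proposition \ref{prop:echo} are $O(h^{1/2-})$ in $L^2(\varpi\,dt)$. By Plancherel's theorem, the diagonal terms add up to
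$$
\frac1{(2\pi)^2}\int_0^\infty\sum_\gamma\varpi(\ell_\gamma)\frac{|b(\omega z_\gamma)|^2|b'(\omega z_\gamma')|^2}{|J_\gamma|}\,\omega\,d\omega+O(h^{1-}).
$$
We apply Proposition \ref{prop:sum} for each $\omega$, and then dominated convergence. This expression equals $(\int\varpi)k_{b,b'}+o(1)$ in $L^2(\Omega^2)$.

The sum of the cross terms is tame. It is negligible unless $\Gamma(x,y)$ contains two rays whose lengths differ by at most $h^{1/2}$. It suffices to show that, for fixed $x$, this happens on a set of $y$ of area $O(h^{1/8-})$.

The final directions of two such rays differ by at least $h^{1/8}$. Otherwise, following the flow backwards, their parameters $(\theta_\gamma,\ell_\gamma)$ would be within $h^{1/8-}$ of each other, and the rays would coincide. Now cover the parameters $(\theta,t)$ of the good rays by a tame number of small boxes. Each box gives a length function $\ell_i$ as in Step 5, with tame $C^2$ norm on a disc whose inverse radius is tame, and the rays of the box end in the inner half of this disc. At an exceptional point $y$, one of the differences $\varphi=\ell_i-\ell_j$ satisfies
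$$
|\varphi(y)|\le h^{1/2},\qquad|\nabla\varphi(y)|\ge h^{1/8}.
$$
On a coordinate square of side $h^{1/4}$ containing such a point, $\nabla\varphi$ varies by $O(h^{1/4-})$. The set $\{|\varphi|\le h^{1/2}\}$ therefore fills a proportion $O(h^{1/2-1/8-1/4})$ of the square. Summing over the squares of a grid and over the pairs $(i,j)$ completes the proof.
\end{proof}

\subsection{The energy of the direct arrival}

\begin{proposition}
\label{prop:short}
There is $t_0>0$ such that
$\displaystyle\Big\|\int_{-t_0}^{t_0}|u(t)|^2dt\Big\|_{L^2(\Omega^2)}^2\le C|\log h|$.
\end{proposition}

The direct wave carries an energy of order $1/\dist(x,y)$, which just fails to be square integrable. Near the diagonal, the bound is a simple case of the $L^4$ estimate for Fourier extension from the circle, which goes back to \cite{Fe}.

\begin{proof}
For small times the boundary is not reached, and $U(t)$ is a Fourier integral operator associated with the geodesic flow \cite{Ho}. With $y=\exp_xX$, this flow is parameterized by the nondegenerate phase $\xi\cdot X-t|\xi|$. After composition with the two pseudodifferential operators, we get for $|t|,|X|\le2t_0$
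$$
u(t,x,y)=h^{-1}\int e^{i(\xi\cdot X-t|\xi|)/h}\,c(t,x,X,\xi)\,d\xi ,
$$
up to a negligible error. The amplitude $c$ is bounded, has tame derivatives, and is supported in a fixed annulus in $\xi$. For $|t|\le t_0$ and $\dist(x,y)\ge2t_0$, the function $u$ is negligible.

Suppose that $d=|X|\ge h^{2/3}$. Stationary phase in the angle gives
$$
u=(hd)^{-1/2}\sum_\pm\int c_\pm\,e^{i\omega(\pm d-t)/h}d\omega
$$
up to a negligible error, where the $c_\pm$ are bounded and have tame derivatives. We freeze $t=\pm d$ in $c_\pm$ and use Plancherel's theorem. This gives $\int|u|^2dt\le C/d$, and the square of this bound has integral $O(|\log h|)$ over the region.

Suppose that $d\le h^{2/3}$. Then $u$ is negligible for $|t|\ge2h^{2/3}$. For smaller $|t|$, replace $c$ by $c(0,x,0,\xi)$. The error has squared $L^2(dt)$ norm $O(h^{0-})$, which is harmless on a disc of radius $h^{2/3}$. By Plancherel's theorem, the squared $L^2(dt)$ norm of the main term is at most
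$$
\frac{2\pi}h\int|\Psi_\omega(X/h)|^2\omega^2d\omega,\qquad\Psi_\omega(Y)=\int e^{i\omega\theta\cdot Y}c(0,x,0,\omega\theta)\,d\theta .
$$
It remains to bound $\int|\Psi_\omega(Y)|^4e^{-h^{2/3}|Y|^2}dY$. Expand the fourth power and integrate in $Y$ first. The Fourier transform of a Gaussian is positive, so the integral can only increase if $c$ is replaced by $\sup|c|$. It is thus bounded by
$$
C\int\mathsf J_0(\omega|Y|)^4e^{-h^{2/3}|Y|^2}dY\le C|\log h| ,
$$
because $|\mathsf J_0(r)|\le C(1+r)^{-1/2}$.
\end{proof}

%%%%%%%%%%%%%%%
\section{Stability Analysis for Arbitrary Delays}
\label{sec:stab}

\subsection{Comparison of late and early delays}

Let $\Lambda_T(t)=T^{-1}(1-|t|/T)_+$. This is the density of the difference of two independent uniform variables on $[0,T]$. We set $\Lambda_0=\delta_0$.

\begin{proposition}
\label{prop:gram}
Let $\cU(s)$ be a continuous unitary group on a Hilbert space $\mathcal H$. For $r,r'\in L^2(\Omega;\mathcal H)$, set
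$$
V_{r,r'}(s)=\iint_{\Omega^2}|\langle\cU(s)r_x,r_y'\rangle|^2dx\,dy .
$$
Then, for all $T\ge0$ and $s_0\in\R$,
$$
\int\Lambda_T(s-s_0)V_{r,r'}(s)\,ds\le\Big(\int\Lambda_TV_{r,r}\Big)^{1/2}\Big(\int\Lambda_TV_{r',r'}\Big)^{1/2}.
$$
\end{proposition}

The right-hand side involves only delays $|s|\le T$. Time averaging plays a similar role in the proof of quantum ergodicity, and Schatten norms play a similar role in estimates for orthonormal systems \cite{FS}.

\begin{proof}
Denote by $|r\rangle\langle r|$ the operator $\psi\mapsto\langle\psi,r\rangle r$. Let
$$
\cR=\avg_{s\in[0,T]}\int_\Omega|\cU(s)r_x\rangle\langle\cU(s)r_x|\,dx,
$$
and define $\cR'$ in the same way. The left-hand side is $\operatorname{tr}\big(\cU(s_0)\cR\,\cU(-s_0)\cR'\big)$. The right-hand side is the product of the Hilbert--Schmidt norms of $\cR$ and $\cR'$. The claim is the Cauchy--Schwarz inequality.
\end{proof}

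We apply this to the space $\mathcal H$ of Hilbert--Schmidt operators on $L^2(\Omega)$, with $\cU(s)r=U(s)rU(-s)$. For $b,b'$ as in Section \ref{sec:early} and $L>0$, define
\begin{equation}
\rho_x=\frac1{hL}\int_0^L|U(t)e_x^b\rangle\langle U(t)e_x^b|\,dt,\qquad
\sigma_x=\frac h{|\Omega|}\,m_b(x,hP),\qquad r_x=\rho_x-\sigma_x .
\label{eq:r}
\end{equation}
Define $\rho',\sigma',r'$ from $b'$ in the same way. The operator $\sigma_x$ represents the equidistributed state, and it is invariant under $\cU$. The energy recorded around the delay $s$ is
\begin{equation}
I_s(x,y):=\int\Lambda_L(t-s)|u_{b,b'}(t,x,y)|^2dt=\langle\cU(s)\rho_x,\rho_y'\rangle .
\label{eq:I}
\end{equation}
By \eqref{eq:norm} and \eqref{eq:weyl}, each of $\langle\rho_x,\sigma_y'\rangle$, $\langle\sigma_x,\rho_y'\rangle$ and $\langle\sigma_x,\sigma_y'\rangle$ equals $k_{b,b'}(x,y)+o(1)$. Hence, uniformly in $x,y,s$ and $L$,
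\begin{equation}
\langle\cU(s)r_x,r_y'\rangle=I_s(x,y)-k_{b,b'}(x,y)+o(1).
\label{eq:fluct}
\end{equation}

\subsection{The variance of the recorded energy}

\begin{proposition}
\label{prop:var}
Let $L\to\infty$ and $T\ge0$ be such that $T_h=L+T$ satisfies \eqref{eq:horizon}. Then, uniformly for $|s|\le T$,
\begin{equation}
V_{r,r}(s)\le o(1)+C\frac{|\log h|}{L^2}\,\mathbf 1_{\{|s|\le2L\}} .
\label{eq:var0}
\end{equation}
If moreover $LT/|\log h|\to\infty$, then
\begin{equation}
\sup_{s_0\in\R}\int\Lambda_T(s-s_0)\,\|I_s-k_{b,b'}\|_{L^2(\Omega^2)}^2\,ds\longrightarrow0 .
\label{eq:var1}
\end{equation}
\end{proposition}

\begin{proof}
Take first $b'=b$. Apply Proposition \ref{prop:gram}, with $T=0$, to the family $\rho$ built with $L=t_0$. By \eqref{eq:I}, the $L^2$ norm of $\int\Lambda_{t_0}(t-s)|u|^2dt$ is largest at $s=0$. Finitely many translates of $\Lambda_{t_0}$ cover any bounded interval, so Proposition \ref{prop:short} gives
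\begin{equation}
\Big\|\int_{|t|\le T_0+2}|u(t)|^2dt\Big\|_{L^2(\Omega^2)}^2\le C|\log h| .
\label{eq:short2}
\end{equation}
In particular, no analysis of the caustics met before time $T_0$ is needed.

With a fixed smooth partition of unity, write
$$
\Lambda_L(t-s)=\varpi_+(t)+\varpi_-(-t)+\varpi_0(t),
$$
where $\varpi_\pm$ are supported in $[T_0+1,T_h]$ and $\varpi_0$ is supported in $|t|\le T_0+2$. The weights $\varpi_\pm$ are admissible for any choice of $s=s_h\in[-T,T]$. Moreover $|u(-t,x,y)|=|u(t,y,x)|$, so Proposition \ref{prop:long} applies to the first two terms. The weight $\varpi_0$ is at most $1/L$ and vanishes if $|s|>2L$. Together with \eqref{eq:short2} and \eqref{eq:fluct}, this proves \eqref{eq:var0}.

It follows that $\int\Lambda_TV_{r,r}\le o(1)+C|\log h|/(LT)$, and likewise for $r'$. Proposition \ref{prop:gram} and \eqref{eq:fluct} now give \eqref{eq:var1}.
\end{proof}

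\subsection{Equipartition at a point}

We now remove the selection of directions.

\begin{proposition}
\label{prop:equi}
Let $b_0,b_0'$ be symbols independent of $h$. Let $L_h\to\infty$, and let $S_h$ be intervals, possibly reduced to a point. Assume that $L_h(L_h+|S_h|)/|\log h|\to\infty$, or that $S_h=\{0\}$. Then
$$
\avg_{s\in S_h}\Big\|\avg_{t\in[s,s+L_h]}|u_{b_0,b_0'}(t)|^2-k_{b_0,b_0'}\Big\|_{L^1(\Omega^2)}\longrightarrow0 .
$$
\end{proposition}

\begin{proof}
Replace $b_0,b_0'$ by $b=a_hb_0$ and $b'=a_hb_0'$. By \eqref{eq:cont}, this changes $|u(t)|^2$ and $k$ by at most $C(1-\mu(G))^{1/2}+o(1)$ in $L^1(\Omega^2)$. The bound is uniform in $t$, and $C$ does not depend on $G$. It is therefore enough to treat $b,b'$ for each fixed $G$, with a horizon $T_h$ of our choice.

Consider the first assumption. Let $D=L_h+|S_h|$, $L_1=\min(L_h,|\log h|^{2/3})$ and $D_1=\min(D,|\log h|)$. Then $L_1\to\infty$ and $L_1D_1/|\log h|\to\infty$. Let $L=\epsilon_hL_1$ and $T=\epsilon_hD_1$, where $\epsilon_h\to0$ so slowly that $L\to\infty$ and $LT/|\log h|\to\infty$. Then \eqref{eq:var1} holds.

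Convolution with $\Lambda_L$ changes the uniform density on $[s,s+L_h]$ by $O(L/L_h)=o(1)$ in $L^1$. In view of \eqref{eq:cont}, the quantity to be estimated is thus at most
$$
\avg_{s\in S_h}\ \avg_{s'\in[s,s+L_h]}\|I_{s'}-k_{b,b'}\|_{L^1(\Omega^2)}+o(1).
$$
The variable $s'$ has a density bounded by $2/D$ on an interval of length $D\ge T$. This density is at most a constant times an average of translates of $\Lambda_T$. We conclude by \eqref{eq:var1} and the Cauchy--Schwarz inequality.

Now let $S_h=\{0\}$. Along a subsequence with $L_h\ge|\log h|^{2/3}$, the first assumption holds. Otherwise, take $T_h=L_h$ and an admissible weight $\varpi\le1/L_h$ which equals $1/L_h$ on $[T_0+2,L_h-1]$. Proposition \ref{prop:long} applies, and the omitted times contribute $O(1/L_h)$ by \eqref{eq:cont}.
\end{proof}

%%%%%%%%%%%%%%%
\section{Resolution Analysis and Decorrelation of the Modes}
\label{sec:resol}

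\subsection{The focal spot}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The three cases satisfy the assumptions of Proposition \ref{prop:equi}. In case (b) we take $S_h=\{s_h\}$ with arbitrary $s_h$. Let $v$ be the complex signal in \eqref{eq:p}, so that $p_h=\Re v$.

\emph{Reductions.} Let $v^*(t,x,y)$ be the $C^1$ norm of $(Y,\tau)\mapsto v(t+h\tau,x,\exp_y(hY))$ on $|Y|,|\tau|\le R$. Interior elliptic estimates at scale $h$, Sobolev's inequality and Fubini's theorem give
\begin{equation}
\sup_t\|v^*(t)\|_{L^2(\Omega\times\Omega_h)}^2\le Ch^2\sum_j(1+h\lambda_j)^{16}|f(h\lambda_j)|^2 .
\label{eq:max}
\end{equation}
Combined with the Cauchy--Schwarz inequality, this has three consequences. First, by \eqref{eq:weyl} and approximation, we may assume that $f\in C_c^\infty(0,\infty)$. Second, by \eqref{eq:local}, the integral of $|v(t)|^2$ over $A\times\Omega$ or $\Omega\times A$ is $O(|A|)$. Hence we may restrict $x$ and $y$ to a compact set $\Omega'\subset\Omega$. Third, the Lipschitz constant of $\mathcal C_{s,L}$ in $(Y,\tau)$ is bounded in $L^1(dx\,dy)$. We may thus replace the supremum by a maximum over a finite net, and it suffices to treat one number $\tau$ and one smooth vector field $Y(y)$.

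Write $\tilde v(t,x,y)=v(t+h\tau,x,\exp_y(hY(y)))$. Then
$$
\mathcal C_{s,L}=\tfrac12\Re\avg_{[s,s+L]}(\tilde v\,\bar v)+\tfrac12\Re\avg_{[s,s+L]}(\tilde v\,v).
$$
The product $\tilde vv$ is bounded in $L^1(dx\,dy)$, uniformly in $t$. Its time spectrum lies in $[c/h,C/h]$, so it is unchanged by convolution with a suitable Schwartz function at scale $h$ with zero integral. Such a convolution maps $\mathbf 1_{[s,s+L]}$ to a function of $L^1$ norm $O(h)$. The second term is therefore $O(h/L)$ in $L^1$.

\emph{The main term.} Take real functions $\zeta\in C_c^\infty(\Omega)$ and $f_0\in C_c^\infty(0,\infty)$, equal to one on $\Omega'$ and on $\operatorname{supp}f$ respectively. Set
$$
b_0=\zeta f(|\xi|),\qquad b_1=\zeta f_0(|\xi|),\qquad b_2=b_1\,e^{i\tau|\xi|-i\xi\cdot Y}.
$$
We have $\tilde v=h^{-1}\langle U(t)\psi_x,\tilde\psi_y\rangle$, with
$$
\psi_x=hf(hP)\delta_x,\qquad\tilde\psi_y=he^{i\tau hP}f_0(hP)\delta_{\exp_y(hY)} .
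$$
By the functional calculus, $\psi_x=e_x^{b_0}+O(h)$ and $\tilde\psi_y=e_y^{b_2}+O(h)$ in $L^2$, uniformly on $\Omega'$. We first replace $\tilde\psi_y$, using the boundedness of $f(hP)$. We then replace $\psi_x$, using \eqref{eq:bessel}. This gives $\tilde v=u_{b_0,b_2}+O(h)$ in $L^2(\Omega'\times\Omega')$, uniformly in $t$. Similarly $v=u_{b_0,b_1}+O(h)$.

We apply Proposition \ref{prop:equi} with $b_0'=b_1+i^mb_2$, for $m=0,1,2,3$, and we polarize. The time average of $\tilde v\bar v$ converges on $\Omega'\times\Omega'$, in the sense of that proposition, to
$$
\frac1{2\pi|\Omega|}\int_0^\infty|f(\omega)|^2e^{-i\tau\omega}\Big(\frac1{2\pi}\int e^{i\omega\theta\cdot Y}d\theta\Big)\omega\,d\omega .
$$
Half of its real part is $F(Y,\tau)$.
\end{proof}

\subsection{The mixed moments of the modes}

\begin{proof}[Proof of Theorem \ref{thm:modes}]
Let $h=1/\lambda$, so that $h^2N\to|\Omega|/4\pi$. All sums below run over the modes with $h\lambda_j\le1$. Set
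$$
q_j=\phi_j^2-|\Omega|^{-1},\qquad\psi_x=h\sum_j\phi_j(x)\phi_j .
$$
Fix $\eta>0$. Choose $b_0=\zeta(x)f(|\xi|)$ with $0\le b_0\le1$ and $f\in C_c^\infty(0,1)$, and choose $G$, so that for small $h$ the symbol $b=a_hb_0$ satisfies
\begin{equation}
\|b-\mathbf 1_{\{|\xi|\le1\}}\|_{L^2(T\Omega)}\le\eta,\qquad\int_\Omega\|e_x^b-\psi_x\|^2dx\le\eta^2 .
\label{eq:approx}
\end{equation}
This is possible by \eqref{eq:local} and \eqref{eq:norm}, since $e_x^{b_0}=\zeta(x)hf(hP)\delta_x+O(h)$. Define $r_x$ by \eqref{eq:r} with $L=T_h=|\log h|^{2/3}$. By \eqref{eq:var0}, $V:=V_{r,r}(0)\to0$.

The projectors $\Pi_j=|\phi_j\rangle\langle\phi_j|$ are orthonormal in $\mathcal H$ and invariant under $\cU$. Put
$$
d_j(x)=h^{-1}\langle r_x,\Pi_j\rangle=h^{-2}|\langle e_x^b,\phi_j\rangle|^2-|\Omega|^{-1}m_b(x,h\lambda_j).
$$
For $|g|\le1$, the operator $\cR_g=\int g(x)|r_x\rangle\langle r_x|\,dx$ has squared Hilbert--Schmidt norm at most $V$. Its matrix elements between the $\Pi_j$ are $h^2\int gd_jd_k$. Also $\|\int g(x)r_x\,dx\|^2\le|\Omega|V^{1/2}$. Bessel's inequality gives
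\begin{equation}
h^4\sum_{j,k}\Big|\int gd_jd_k\Big|^2\le V,\qquad h^2\sum_j\Big|\int gd_j\Big|^2\le|\Omega|V^{1/2}.
\label{eq:d}
\end{equation}
For $g=1$, the first left-hand side is the squared $L^2(\Omega^2)$ norm of $h^2\sum_jd_j(x)d_j(y)$.

By \eqref{eq:approx} and \eqref{eq:weyl}, $h^2\sum_j\|d_j-q_j\|_{L^1}\le C\eta$ for small $h$. By \eqref{eq:local}, \eqref{eq:norm} and \eqref{eq:bessel},
$$
\sup_xh^2\sum_j\big(|d_j(x)|+|q_j(x)|\big)\le C,\qquad\sup_j\big(\|d_j\|_{L^1}+\|q_j\|_{L^1}\big)\le C,
$$
where $C$ does not depend on $\eta$. Hence replacing the $q_j$ by the $d_j$ changes each of the quantities
$$
\Big\|h^2\sum_jq_j(x)q_j(y)\Big\|_{L^1(\Omega^2)},\qquad h^4\sum_{j,k}\Big|\int gq_jq_k\Big|,\qquad h^2\sum_j\Big|\int gq_j\Big|
$$
by $O(\eta)$. By \eqref{eq:d} and the Cauchy--Schwarz inequality, all three tend to zero, uniformly in $g$. Moreover $h^2\sum_jq_j\to0$ in $L^1(\Omega)$, by \eqref{eq:local} and dominated convergence. Substituting $\phi_j^2=|\Omega|^{-1}+q_j$ in \eqref{eq:modes1} and \eqref{eq:modes2} completes the proof.
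\end{proof}

%%%%%%%%%%%%%%%
\section{Conclusions}

We have proved that a single point transducer in a chaotic cavity produces a diffraction-limited focus, with a height and a shape that are the same for most positions of the source and of the transducer. Ergodicity provides the aperture. The bandwidth separates the echoes, and hyperbolicity prevents their energy from concentrating on small sets. Unitarity then carries these properties from times shorter than the Ehrenfest time to all later times, and to the modes themselves.

The results give no rate of convergence, since \eqref{eq:chaos} is not quantitative. They describe the field within a bounded number of wavelengths of the source, and they say nothing about the diagonal moments $\int\phi_j^4$. The dimension enters through Proposition \ref{prop:short}. In dimension three the direct arrival contributes a power of $1/h$ instead of $|\log h|$, and our argument leaves this case open.

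\end{document}
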